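\documentclass[aps,prd,onecolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Cherenkov radiation in general chiral matter: exact spectrum for any
direction of motion and the causal energy loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Cherenkov radiation in chiral matter with refractive index $n$ and
axion angle $\theta=\sigma t-\mathbf b\cdot\mathbf x$, for arbitrary $\sigma$,
$\mathbf b$ and charge velocity $\mathbf v$. Closed expressions for the spectrum
were known for $\mathbf b=0$, and for $\sigma=0$ with
$\mathbf b\parallel\mathbf v$. For every stable medium, $|\mathbf b|\ge n|\sigma|$,
we express the spectral energy distribution of each cone in complete elliptic
integrals, at any speed and in any direction. At most two cones exist at a given
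frequency. Their sum is exactly the Frank-Tamm value if they are nested, and
exactly zero if they lie side by side. The second case produces a low-frequency
band with emission but no net energy loss. Above the standard threshold, the
total loss differs from the Frank-Tamm loss by an elementary expression, which
holds in unstable media as well. Below the threshold, we solve the initial-value
problem in isotropic chiral matter. The drag starts at
$q^2\sigma^2v/[4n(1-n^2v^2)]$ and later oscillates with exponentially growing
amplitude. It therefore approaches neither of the two stationary values debated
in the literature.
\end{abstract}

\maketitle

\section{Introduction}

In an ordinary dielectric a uniformly moving charge radiates only if it is faster
than light in the medium \cite{Cherenkov,FrankTamm}. This threshold makes
Cherenkov radiation (CHR) useful for particle identification, but it is an
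obstacle to compact light sources, and much work has gone into media that remove
it \cite{Liu}. Chiral matter is one candidate. Its response is described by
Carroll-Field-Jackiw (CFJ) electrodynamics \cite{CFJ}, with an axion angle
$\theta=\sigma t-\mathbf b\cdot\mathbf x$. In a Weyl semimetal, $\sigma$ and
$\mathbf b$ measure the separation of the nodes in energy and in momentum
\cite{Zyuzin}.

Mart\'inez von Dossow, Barredo-Alamilla, Gorlach and Urrutia \cite{Iso} found the
exact spectrum for $\mathbf b=0$ by requiring outgoing waves at each real
frequency. They showed that each polarization carries positive energy, that one
of them is emitted without threshold, and that the two add up to the Frank-Tamm
spectrum when both are present. Mart\'inez von Dossow and Urrutia \cite{Aniso}
then solved the case $\sigma=0$, $\mathbf b\parallel\mathbf v$, improving on the
approximate treatment of Ref.~\cite{BUF}, and took a first look at a small
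misalignment. Both exact solutions depend on axial symmetry.

Less is known without that symmetry. For $n=1$ and a spacelike or lightlike
vector $(\sigma,\mathbf b)$, Lehnert and Potting \cite{LP} obtained the total
force on a charge moving in any direction. Kaufhold and Klinkhamer \cite{KK}
computed the quantum rates for $n=1$ and $\sigma=0$. Spectra for oblique motion
have been studied for ultrarelativistic charges \cite{TuchinAniso}, and the
general theory of emission in gyrotropic media goes back to Kolomenskii
\cite{Kolomenskii}.

A second question concerns causality. Isotropic chiral matter has exponentially
growing modes \cite{CFJ}, so a stationary solution need not be the one that a
charge actually produces. Altschul and collaborators \cite{Altschul} constructed a
stationary field with zero energy loss, and attributed this to a cancellation
between modes of positive and negative energy. References \cite{Iso,Tuchin} find a
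positive loss. The retarded solution, with its growing modes included, was
mentioned in Ref.~\cite{LP} but not pursued.

We address both questions. Our results are:
\begin{enumerate}
\item[(i)] the spectrum of each cone in any stable medium, for any velocity,
Eq.~(\ref{MAIN});
\item[(ii)] a classification of the cones and two sum rules that hold frequency
by frequency, Eq.~(\ref{SUMRULES});
\item[(iii)] the total causal energy loss above the standard threshold, for all
$\sigma$, $\mathbf b$ and directions, Eq.~(\ref{EXCESS});
\item[(iv)] the exact time-dependent force below the threshold in isotropic chiral
matter, Eqs.~(\ref{FORCE}) and (\ref{LATE}).
\end{enumerate}
To our knowledge these results are new. The spectra of Refs.~\cite{Iso,Aniso} are
limiting cases of Eq.~(\ref{MAIN}). The momentum-space propagator, the stability
criterion and the total force below the threshold in stable media are known
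\cite{CFJ,LP,AK}.

Section \ref{SECMAX} puts Maxwell's equations in covariant form, and
Sec.~\ref{SECFIELDS} gives their retarded solution. The spectrum is derived in
Sec.~\ref{SECRAD} and the total loss in Sec.~\ref{SECLOSS}. Section \ref{SECEX}
contains an elementary example and some estimates, and Sec.~\ref{SECCONC} our
conclusions. The longer calculations are in three appendices. We use Gaussian
units with $c=1$.

\section{Maxwell's equations in general chiral matter}
\label{SECMAX}

As in Refs.~\cite{Iso,Aniso}, the medium is unbounded and lossless, with constant
permittivity $\epsilon=n^2$ and unit permeability. The inhomogeneous equations are
\begin{equation}
\epsilon\,\nabla\cdot\mathbf E=4\pi\rho+\mathbf b\cdot\mathbf B,\qquad
\nabla\times\mathbf B-\epsilon\,\partial_t\mathbf E
=4\pi\mathbf J+\sigma\mathbf B-\mathbf b\times\mathbf E .
\label{MAXWELL}
\end{equation}
A charge $q$ moves with prescribed velocity $\mathbf v=v\hat{\mathbf z}$. We remove
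$n$ from the equations by defining
\begin{equation}
x^0=T=\frac tn,\qquad \bar q=\frac qn,\qquad w=nv,\qquad
\mathbf h=\frac{\mathbf b}{n}=(h_\perp,0,h_z),\quad h_\perp\ge0,
\end{equation}
together with the four-vectors
\begin{equation}
A^\mu=(n\Phi,\mathbf A),\qquad j^\mu=(\rho/n,\mathbf J),\qquad
\zeta^\mu=(\sigma,\mathbf h),\qquad U^\mu=(1,0,0,w).
\end{equation}
With signature $(+,-,-,-)$ and $\varepsilon^{0123}=-1$, Eqs.~(\ref{MAXWELL}) become
\begin{equation}
\Box A^\mu-\partial^\mu\partial\cdot A
+\varepsilon^{\mu\alpha\beta\gamma}\zeta_\alpha\partial_\beta A_\gamma=4\pi j^\mu ,
\qquad j^\mu=\bar q\,U^\mu\delta^3(\mathbf x-wT\hat{\mathbf z}).
\label{COV}
\end{equation}
This equation is covariant under Lorentz transformations of $(T,\mathbf x)$. The
standard threshold is $w=1$, and $U^2=1-w^2$ can have either sign. We write
$\zeta^2=\sigma^2-\mathbf h^2$ and $\zeta^4=(\zeta^2)^2$. Two combinations of the
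parameters appear throughout:
\begin{equation}
\lambda=U\cdot\zeta=\sigma-\mathbf v\cdot\mathbf b,\qquad \kappa=\sigma w-h_z,
\qquad\text{with}\qquad \lambda^2-U^2\zeta^2=\kappa^2+U^2h_\perp^2 .
\label{LK}
\end{equation}

\section{The retarded electromagnetic fields}
\label{SECFIELDS}

For fields proportional to $e^{-iK\cdot x}$, Eq.~(\ref{COV}) reads
$-K^2A+K(K\cdot A)+CA=4\pi j$, where
$(CA)^\mu=-i\varepsilon^{\mu\alpha\beta\gamma}\zeta_\alpha K_\beta A_\gamma$. Let
$\ell=K\cdot\zeta$. The antisymmetric matrix $C$ annihilates $K$ and $\zeta$, and on
a conserved current
\begin{equation}
C^2j=(\ell^2-K^2\zeta^2)\,j+(\zeta\cdot j)(K^2\zeta-\ell K).
\end{equation}
Substitution then verifies the known solution \cite{LP}
\begin{equation}
A=-4\pi\,\frac{K^2j+Cj+\zeta\,(\zeta\cdot j)}{D},\qquad
D=(K^2)^2+\zeta^2K^2-\ell^2 .
\label{PROP}
\end{equation}
Causality requires $1/D$ to act as convolution with the fundamental solution $G$
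supported in the future light cone. Appendix \ref{APPG} shows that, for every
$\zeta$,
\begin{equation}
G(x)=\frac{\Theta(T-|\mathbf x|)}{8\pi}\,\frac{\sin Y}{Y}\,
I_0\!\left(\tfrac12\sqrt{\zeta^2x^2}\right),\qquad
Y=\tfrac12\sqrt{(\zeta\cdot x)^2-\zeta^2x^2},
\label{GREEN}
\end{equation}
where $\Theta$ is the step function. Inside the cone $Y$ is real. If $\zeta^2\le0$,
that is $|\mathbf b|\ge n|\sigma|$, then $I_0$ turns into $J_0$ and $G$ is bounded.
We call such media \emph{stable}. Their retarded field follows from
Eq.~(\ref{PROP}) with $K^0\to K^0+i0$. If $\zeta^2>0$, which includes isotropic
chiral matter, $G$ grows exponentially and that prescription does not give the
retarded field. This is the familiar distinction between spacelike and timelike
CFJ electrodynamics \cite{CFJ,AK}.

We compute the energy loss from the work done on the charge, which is manifestly
gauge invariant. In a stationary field, a comoving charge $q$ feels the force
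$-\bar q\,\nabla(U\cdot A)$. Since $U\cdot CU=0$, the longitudinal force at the point
$Z=z-wT$ of the axis is
\begin{equation}
\psi(Z)=\frac{\bar q^2}{2\pi^2}\int dk\;ik\,e^{ikZ}X(k),\qquad
X(k)=\int dk_x\,dk_y\,\frac ND,\qquad N=K^2U^2+\lambda^2 .
\label{WAKE}
\end{equation}
Here $K=(wk,k_x,k_y,k)$, so that $K\cdot U=0$, and the physical frequency is
$\omega=vk$.

\section{The radiation spectrum}
\label{SECRAD}

Let $W=\int_0^\infty\cE\,d\omega$ be the energy lost per unit length. In a stable
medium, the principal-value part of $X$ is even in $k$ and does no work. The pole
part gives
\begin{equation}
\cE(\omega)=-\frac{q^2\omega}{\pi w^2}\int dk_x\,dk_y\;N\,
\sgn\!\left(\frac{\partial D}{\partial K^0}\right)\delta(D).
\label{SED}
\end{equation}
In an unstable medium, Eq.~(\ref{SED}) counts only the waves of real frequency. The
remaining modes are included in Sec.~\ref{SECLOSS}.

\subsection{The Cherenkov cones and the sign of their energy}

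Denote by $\Sigma_\omega$ the plane of wave vectors $K$ at fixed $\omega>0$, and put
$s=-K^2$. On this plane
\begin{equation}
s=k_x^2+k_y^2+U^2k^2,\qquad \ell=\kappa k-h_\perp k_x,\qquad
D=s^2-\zeta^2s-\ell^2,\qquad N=\lambda^2-U^2s .
\label{PLANE}
\end{equation}
Each closed curve on which $D=0$ defines a Cherenkov cone. The two polarizations
are
\begin{equation}
s=\tfrac12(\zeta^2-\nu R),\qquad R=\sqrt{\zeta^4+4\ell^2},\qquad \nu=\pm .
\label{MODES}
\end{equation}
The fast mode $\nu=+$ has $s\le0$ and the slow mode $\nu=-$ has $s\ge0$. These
labels agree with those of Refs.~\cite{Iso,Aniso}.

On a cone, the Gram determinant of $(K,U,\zeta)$ equals
$s\lambda^2-U^2(\zeta^2s+\ell^2)=sN$, and that of $(K,\zeta)$ equals $-s^2$. For
$s\ne0$, therefore, $K$ and $\zeta$ span a timelike plane. The part $U_\perp$ of $U$
orthogonal to this plane has $U_\perp^2\le0$, so that $sN=-s^2U_\perp^2\ge0$. Hence
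$N=-\nu|N|$. Equations (\ref{PROP}) and (\ref{MODES}) also give
\begin{equation}
\frac{\partial D}{\partial K_\mu}=2\nu V^\mu,\qquad V=RK-\nu\ell\zeta,\qquad
V^2=-\zeta^2s^2 .
\label{V}
\end{equation}
The contribution of one cone to Eq.~(\ref{SED}) is then
\begin{equation}
\cE_{\rm cone}=\frac{q^2\omega}{\pi w^2}\int_{\rm cone}dk_x\,dk_y\;\eta\,|N|\,\delta(D),
\qquad \eta=\sgn V^0 .
\label{CONE}
\end{equation}
For $\sigma=0$ we have $V^0=RK^0$, and for $\mathbf b=0$ we have
$V^0=(R-\nu\sigma^2)K^0$. In both cases $\eta=+1$. This explains the positivity found
in Refs.~\cite{Iso,Aniso}, and for $\sigma=0$ it extends that result to every
direction. When both parameters are present, a cone can carry negative energy.

To classify the cones for $\zeta^2<0$, go to a frame in which
$\zeta=(0,0,0,2a)$ with $a>0$. There $D=\prod_\nu[(K^0)^2-\Omega_\nu^2]$, with
\begin{equation}
\Omega_\nu=\Big[k_1^2+k_2^2+\big(\sqrt{k_3^2+a^2}+\nu a\big)^2\Big]^{1/2}.
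\end{equation}
The quantity in round brackets is convex and nonnegative, so each $\Omega_\nu$ is
convex. The regions $\cC_\nu=\{K^0\ge\Omega_\nu\}$ are thus convex sets of
four-vectors, a property that holds in every frame. The zeros of $D$ are the
boundaries of $\pm\cC_\nu$. Moreover, $\cC_+$ lies inside $\cC_-$, and $\cC_-$ meets
$-\cC_-$ only at $K=0$.

By Eq.~(\ref{V}), $V$ is timelike or null, so the sign of $V^0$ is frame
independent. In the special frame it is the sign of $K^0$. It follows that $\eta=+1$
on the boundaries of $\cC_\pm$, and $\eta=-1$ on the boundary of $-\cC_-$. The set
$-\cC_+$ consists of past timelike vectors and never meets $\Sigma_\omega$.

Every cone is therefore a convex oval with constant $\eta$, and it exists over a
single interval of frequencies. Each oval is symmetric under $k_y\to-k_y$ and
crosses the line $k_y=0$ twice. On that line $D$ is a quartic in $k_x$, so there are
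at most two ovals. The possibilities are:
\begin{enumerate}
\item[(a)] no cone;
\item[(b)] one slow cone, with energy of either sign;
\item[(c)] a fast cone nested inside a slow cone, both with positive energy;
\item[(d)] two slow cones side by side, with energies of opposite sign.
\end{enumerate}
Case (c) requires $w>1$, since otherwise $s\ge0$ on $\Sigma_\omega$. Case (d) requires
$\sigma\neq0$ and $h_\perp\ne0$, so it cannot occur in the axially symmetric problems.

\subsection{The spectral energy distribution of each cone}

Suppose that $h_\perp\neq0$ and $\zeta^2\neq0$. The excluded cases are elementary and
are given in Eqs.~(\ref{AXIAL}) and (\ref{NULLCONE}). The equation $D=0$ describes a
hyperbola in the $(s,\ell)$ plane, which we parametrize by $\xi=2s-\zeta^2+2\ell$:
\begin{equation}
s=\frac{(\xi+\zeta^2)^2}{4\xi},\qquad \ell=\frac{\xi^2-\zeta^4}{4\xi},\qquad
N(\xi)=\lambda^2-U^2\,\frac{(\xi+\zeta^2)^2}{4\xi}.
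\label{PARAM}
\end{equation}
The slow mode has $\xi>0$ and the fast mode has $\xi<0$. Solving
Eq.~(\ref{PLANE}) for the wave vector gives $k_x=(\kappa k-\ell)/h_\perp$ and
$k_y^2=P(\xi)/(4h_\perp\xi)^2$, where
\begin{equation}
P(\xi)=4h_\perp^2\xi\big[(\xi+\zeta^2)^2-4U^2k^2\xi\big]
-\big(\xi^2-4\kappa k\xi-\zeta^4\big)^2 .
\label{P}
\end{equation}
These formulas determine the wave vectors on each cone. The cones correspond to the
intervals on which $P>0$, and they appear or disappear at frequencies where $P$ has
a double root. No interval contains the origin, because $P(0)=-(\zeta^4)^2$.

Let $(\xi_1,\xi_2)$ be such an interval, and let $\xi_3,\xi_4$ be the other two roots
of $P$, real or complex. Define
\begin{equation}
Q=(\xi_2-\xi_3)(\xi_2-\xi_4)>0,\qquad u_j=\frac{\xi_1-\xi_j}{\xi_2-\xi_j},\quad j=3,4 .
\end{equation}
The integral (\ref{CONE}) is evaluated in Appendix \ref{APPELL}, with the result
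\begin{equation}
\boxed{\;
\begin{aligned}
\cE_{\rm cone}=\eta\,\frac{4q^2\omega}{\pi w^2\sqrt Q}\,\bigg|\,&N(\xi_2)\,R_F(0,u_3,u_4)\\
&+\frac{U^2(\xi_2-\xi_1)}{12}\Big[R_J(0,u_3,u_4,1)
-\frac{\zeta^4}{\xi_2^2}\,R_J\Big(0,u_3,u_4,\frac{\xi_1}{\xi_2}\Big)\Big]\bigg| .
\end{aligned}\;}
\label{MAIN}
\end{equation}
Here $R_F$ and $R_J$ are Carlson's elliptic integrals \cite{Carlson}, and $\eta$ is
the sign of $V^0$ at any point of the cone. No expansion in the speed, the angle or
the chiral parameters has been made. For $w<1$, Eq.~(\ref{MAIN}) is the
threshold-free spectrum for an arbitrary direction of motion.

For $h_\perp=0$ the cones are circles on which $\ell=\kappa k$ is constant, and
$\int dk_x dk_y\,\delta(D)=\pi/R$ for each of them. Using Eq.~(\ref{LK}), we find
\begin{equation}
\cE_\nu=\eta\,\frac{q^2\omega}{2}\left[1-\frac1{w^2}
-\frac{\nu}{w^2}\,\frac{\lambda^2+\kappa^2}{\sqrt{\zeta^4+4\kappa^2k^2}}\right],
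\qquad \omega_0=\frac{v\,|\sigma-\mathbf v\cdot\mathbf b|}{|1-n^2v^2|},
\label{AXIAL}
\end{equation}
where $\omega_0$ is the frequency at which a circle shrinks to a point. The same
expression follows from Eq.~(\ref{MAIN}) as $h_\perp\to0$, since then
$\xi_1\to\xi_2$, $\sqrt Q\to2R$ and $R_F\to\pi/2$. For $\mathbf b=0$ it becomes
\begin{equation}
\cE_\nu=\frac{q^2\omega}{2}\left[1-\frac1{w^2}
-\frac{\nu|\sigma|}{\sqrt{\sigma^2+4n^2\omega^2}}\Big(1+\frac1{w^2}\Big)\right],
\label{ISO}
\end{equation}
which is the result of Ref.~\cite{Iso}. For $\sigma=0$ it reproduces Eq.~(57) of
Ref.~\cite{Aniso}.

\subsection{Two sum rules}

Whenever two cones are present, the elliptic integrals cancel in their sum. A
residue calculation, given in Appendix \ref{APPELL}, yields
\begin{equation}
\boxed{\;
\cE(\omega)=
\begin{cases}
\cE_{\rm FT}\equiv q^2\omega\left(1-\dfrac1{n^2v^2}\right)&\text{for two nested cones},\\[2ex]
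0&\text{for two cones side by side}.
\end{cases}\;}
\label{SUMRULES}
\end{equation}
The first line shows that the recovery of the Frank-Tamm spectrum, observed in
Refs.~\cite{Iso,Aniso}, does not depend on any symmetry of the configuration.

The second line applies over a whole band $0<\omega<\omega_1$ whenever
\begin{equation}
|\mathbf b\cdot\hat{\mathbf v}|<n|\sigma|<|\mathbf b| .
\label{BAND}
\end{equation}
To see this, set $\omega=0$ and $k_y=0$. Then $D=k_x^2(k_x^2-\sigma^2+h_z^2)$, which is
negative for small $k_x\neq0$. A point with $D<0$ is interior to $\cC_-$ or to
$-\cC_-$. Since $\Sigma_0$ is invariant under $K\to-K$, it contains interior points of
both sets. The same is then true of $\Sigma_\omega$ for small $\omega$, which is case
(d).

In this band the charge emits two cones and loses no net energy. The mechanism
resembles the cancellation proposed in Ref.~\cite{Altschul} for the unstable
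isotropic theory. Here it takes place in a stable medium, between propagating
waves, and separately at each frequency.

\section{The total energy loss}
\label{SECLOSS}

\subsection{The high-velocity regime}

For $w>1$, the retarded field at a distance $L$ from the charge depends only on the
preceding time interval $L/(w-1)$ of its motion. A stationary retarded field
therefore exists for every $\zeta$: the charge outruns any instability that it
excites.

This field vanishes for $Z>0$ and, by Eq.~(\ref{GREEN}), grows at most exponentially
for $Z<0$. It is given by Eq.~(\ref{WAKE}) with the $k$ contour on a horizontal line
sufficiently far above the real axis. Let $\Delta X$ and $\Delta\psi$ denote the
differences from the values at $\zeta=0$. We evaluate them from the behavior at
large complex frequency, as is customary in the theory of ionization losses
\cite{LL}.

For $k=iy$ we have $s=k_x^2+k_y^2+(w^2-1)y^2>0$, and $|\zeta^2s+\ell^2|$ is bounded by
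a constant times $s$. For large $y$ the expansion
\begin{equation}
\frac ND+\frac{U^2}{s}=\frac{\lambda^2-U^2\zeta^2}{s^2}-\frac{U^2\ell^2}{s^3}+\cdots
\end{equation}
in powers of the components of $\zeta$ thus converges and can be integrated term by
term. Dimensional analysis gives a convergent series
$\Delta X=\sum_{j\ge1}c_jk^{-2j}$, which by analytic continuation holds on the whole
contour. The integrals needed for $c_1$ are
\begin{equation}
\int\frac{dk_xdk_y}{s^2}=\frac{\pi}{U^2k^2},\qquad
\int\frac{dk_xdk_y}{s^3}=\frac{\pi}{2(U^2k^2)^2},\qquad
\int\frac{k_x^2\,dk_xdk_y}{s^3}=\frac{\pi}{4U^2k^2}.
\end{equation}
Together with Eq.~(\ref{LK}), they give
\begin{equation}
c_1=\pi\left(\frac{\kappa^2}{2U^2}+\frac{3h_\perp^2}{4}\right).
\end{equation}
Closing the contour in Eq.~(\ref{WAKE}), we find that $\Delta\psi$ is $\Theta(-Z)$
times an entire function, with $\Delta\psi(0^-)=\bar q^2c_1/\pi$.

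The Frank-Tamm loss $W_{\rm FT}$ requires a frequency cutoff. We introduce one by
spreading the charge smoothly over a short segment of the $z$ axis. The force is
then $\psi$ averaged with the autocorrelation of the profile, which is even in $Z$.
As the segment shrinks, the average of $\Delta\psi$ tends to $\Delta\psi(0^-)/2$ for
any profile. Hence $W-W_{\rm FT}=-\bar q^2c_1/2\pi$, or
\begin{equation}
\boxed{\;
W-W_{\rm FT}=\frac{q^2}{4n^4}\left[\frac{(n^2\sigma v-b_\parallel)^2}{n^2v^2-1}
-\frac32\,b_\perp^2\right],\qquad nv>1 .\;}
\label{EXCESS}
\end{equation}
Here $b_\parallel$ and $b_\perp$ are the components of $\mathbf b$ along and across
$\mathbf v$. Although it is quadratic, this expression is exact in $\sigma$ and
$\mathbf b$.

In a stable medium, Eq.~(\ref{EXCESS}) equals
$\int_0^\infty(\cE-\cE_{\rm FT})\,d\omega$. The integrand vanishes at high frequency,
where the cones are nested. For $\sigma=0$, the chiral response increases the loss at
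small angles $\vartheta$ between $\mathbf v$ and $\mathbf b$, and reduces it when
$\tan^2\vartheta>2/[3(n^2v^2-1)]$.

For $\mathbf b=0$ we can compare with the real-frequency spectrum (\ref{ISO}). Its
integration is elementary, using
$\sqrt{\sigma^2+4n^2\omega_0^2}=|\sigma|(1+w^2)/|1-w^2|$, and gives
\begin{equation}
W_{\rm real}=\frac{\bar q^2\sigma^2w^2}{4(1-w^2)}\quad(w<1),\qquad
W_{\rm real}-W_{\rm FT}=\frac{\bar q^2\sigma^2}{4w^2(w^2-1)}\quad(w>1).
\label{WREAL}
\end{equation}
The causal excess (\ref{EXCESS}) is larger than the second expression by a factor
$w^4$. The difference, $\bar q^2\sigma^2(1+w^2)/4w^2$, is the contribution of the
unstable modes.

\subsection{The low-velocity regime}

For $w<1$ in a stable medium, the total force is that of Lehnert and Potting,
Eq.~(19) of Ref.~\cite{LP}. In our units, and in the rest frame of the charge, where
$\zeta=(\zeta_0,\boldsymbol\zeta)$, it is
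$\bar q^2\sgn(\zeta_0)\,\zeta_0^4\,\boldsymbol\zeta/(4|\boldsymbol\zeta|^3)$.
Equation (\ref{MAIN}) resolves the corresponding energy loss in frequency.

There remains the case $w<1$, $\zeta^2>0$. A Lorentz transformation reduces it to
isotropic chiral matter, so we take $\mathbf b=0$ and $\sigma>0$. A charge at rest in
this medium has a pure Coulomb field, which provides a natural initial condition. We
let the charge be at rest for $t<0$ and move with velocity $v\hat{\mathbf z}$ for
$t>0$. Define
\begin{equation}
m=\frac\sigma2,\qquad g(\tau,r)=\cos(mr)\,I_0\big(m\sqrt{\tau^2-r^2}\big),
\end{equation}
and denote partial derivatives of $g$ by subscripts. Appendix \ref{APPF} shows that
the force on a point charge along $\hat{\mathbf z}$, for every $T=t/n>0$, is
\begin{equation}
\boxed{\;
F(T)=-\frac{\bar q^2\sigma^2w}{4(1-w^2)}
+\frac{\bar q^2w}{2}\int_0^Td\tau\int_{-1}^1du\,(1-u^2)\,g_{\tau rr}(\tau,wu\tau).\;}
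\label{FORCE}
\end{equation}
Since $g_{\tau rr}=-5m^4\tau/8+\cdots$, the initial behavior is
\begin{equation}
F=-\frac{q^2\sigma^2v}{4n}\left[\frac1{1-n^2v^2}+\frac{5\sigma^2t^2}{96n^2}
+O(\sigma^4t^4)\right].
\label{EARLY}
\end{equation}
There is thus a drag at every speed, with no threshold. It is linear in $v$ for slow
charges, and its initial value exceeds $W_{\rm real}$ of Eq.~(\ref{WREAL}) by the
factor $1/(nv)$.

At late times, for fixed $w=\sin\alpha$ with $0<\alpha<\pi/2$, Appendix \ref{APPF}
gives
\begin{equation}
F(T)=\sqrt{\frac2\pi}\,\frac{\bar q^2m^2}{\sin\alpha\,\cos^{3/2}\!\alpha}\;
\frac{e^{mT\cos\alpha}}{(mT)^{5/2}}
\left[\cos(mT\sin\alpha-\alpha)+O\!\left(\frac1{mT}\right)\right].
\label{LATE}
\end{equation}
In physical time, the force oscillates with angular frequency $\sigma v/2$ and grows
at the rate
\begin{equation}
\Gamma=\frac{\sigma}{2n}\sqrt{1-n^2v^2}.
\label{RATE}
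\end{equation}
Both the vanishing loss of Ref.~\cite{Altschul} and the finite loss implied by
Ref.~\cite{Iso} refer to stationary solutions. Equation (\ref{LATE}) shows that
neither is the long-time limit for a charge that is set in motion.

\section{An elementary example and some estimates}
\label{SECEX}

At the edge of the stable region, $|\mathbf b|=n\sigma>0$, the oblique problem can be
solved without elliptic integrals. This gives an independent check of
Eqs.~(\ref{SUMRULES}) and (\ref{EXCESS}). We take $\lambda\neq0$, the case $\lambda=0$
following as a limit.

Now $D=(s-\ell)(s+\ell)$. The cones are the circles $s=\pm\ell$, centered at
$k_x=\mp h_\perp/2$, with squared radii $r_\pm^2=h_\perp^2/4\pm\kappa k-U^2k^2$. In
terms of the polar angle $\phi$ about the center,
\begin{equation}
s=\tfrac12h_\perp^2\pm\kappa k\mp h_\perp r_\pm\cos\phi,\qquad
\big(\tfrac12h_\perp^2\pm\kappa k\big)^2-h_\perp^2r_\pm^2=\lambda^2k^2 .
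\end{equation}
Thus $s$ has a fixed sign on each circle, and the angular average of $1/|s|$ is
$1/(|\lambda|k)$. Since $V=|s|(2K\pm\zeta)$, Eq.~(\ref{CONE}) gives
\begin{equation}
\cE_{\rm cone}=\sgn(2n\omega\pm\sigma)\,\frac{q^2\omega}{2w^2}
\left(w^2-1-\frac{\nu|\lambda|}{k}\right).
\label{NULLCONE}
\end{equation}

Let $w>1$. The circle $s=\ell$ is always present, and it is slow with positive
energy. The circle $s=-\ell$ is absent between
$k_{1,2}=(\kappa\mp|\lambda|)/[2(w^2-1)]$. It is slow with negative energy below $k_1$,
and fast with positive energy above $k_2$. Therefore
\begin{equation}
\cE=
\begin{cases}
0, & k<k_1,\\
\tfrac12\cE_{\rm FT}+\dfrac{q^2v|\lambda|}{2w^2}, & k_1<k<k_2,\\
\cE_{\rm FT}, & k>k_2 .
\end{cases}
\end{equation}
Both sum rules appear explicitly. For $h_\perp\ne0$ the spectrum jumps at the band
edges, whereas Eq.~(\ref{ISO}) gives a continuous spectrum. Integration yields
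$W-W_{\rm FT}=\bar q^2(3\lambda^2-\kappa^2)/[8(w^2-1)]$. Because
$\lambda^2=\kappa^2-(w^2-1)h_\perp^2$ in this case, the result agrees with
Eq.~(\ref{EXCESS}).

We finally estimate whether the threshold-free spectrum (\ref{ISO}) has time to form
in isotropic chiral matter. During one period of its highest frequency $\omega_0$,
the exponent in Eq.~(\ref{LATE}) increases by
\begin{equation}
\frac{2\pi\Gamma}{\omega_0}=\frac{\pi(1-w^2)^{3/2}}{w}.
\end{equation}
Take the values $\hbar\sigma=0.05$ eV and $n=3$ of Ref.~\cite{Iso}. For $v=0.01$,
$0.10$ and $0.25$, this ratio is about $105$, $9$ and $1.2$, and $1/\Gamma$ is about
$79$, $83$ and $119$ fs. A stationary description can therefore be expected to apply
only for $nv$ close to one, and for a limited time. In that limit the ratio of the
initial drag to $W_{\rm real}$ also tends to one, which is consistent with the
ultrarelativistic treatments of Ref.~\cite{Tuchin}.

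\section{Summary and conclusions}
\label{SECCONC}

We have extended the exact theory of CHR in chiral matter from two axially
symmetric configurations to general $\sigma$, $\mathbf b$ and $\mathbf v$. In stable
media there are at most two cones, each convex, with the spectrum (\ref{MAIN}). Two
nested cones reproduce the Frank-Tamm spectrum. Two cones side by side cancel, which
produces a band without net loss under the condition (\ref{BAND}).

Above the standard threshold, a causal stationary field exists in every medium and
the total loss is given by Eq.~(\ref{EXCESS}). Below the threshold, stable media
support stationary threshold-free emission. In isotropic chiral matter a slow charge
does feel a drag, Eq.~(\ref{EARLY}), but the force never becomes stationary.

These results are exact within the linear, lossless and nondispersive model, for a
prescribed trajectory. We have not included recoil, absorption, or the depletion of
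$\sigma$ that would eventually end the growth in Eq.~(\ref{LATE}). Absorption may
matter particularly for the cones of negative energy, so the band without net loss
should be reexamined in a dissipative model before it is sought in a material. When
$\sigma=0$, all cones carry positive energy and this concern does not arise.

\appendix

\section{The retarded Green's function}
\label{APPG}

Green's and commutator functions of CFJ electrodynamics have been studied since
Refs.~\cite{CFJ,AK}. We give a short proof of the covariant form (\ref{GREEN}), which
must satisfy
\begin{equation}
\big[\Box^2-\zeta^2\Box+(\zeta\cdot\partial)^2\big]G=\delta^4(x).
\label{GEQ}
\end{equation}
Take first $\zeta=(\sigma,\mathbf 0)$. At spatial wave number $p$, the operator
factorizes as $(\partial_T^2+p^2-\sigma p)(\partial_T^2+p^2+\sigma p)$. For $T>0$ its
retarded solution is
\begin{equation}
\frac{S(p,T)-S(-p,T)}{2\sigma p},\qquad
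S(p,T)=\frac{\sin\big(T\sqrt{p^2-\sigma p}\big)}{\sqrt{p^2-\sigma p}} .
\end{equation}
With $m=\sigma/2$ we have $p^2-\sigma p=(p-m)^2-m^2$. The standard retarded function
of the one-dimensional Klein-Gordon equation with squared mass $-m^2$ then gives
\begin{equation}
\int_{-\infty}^{\infty}dp\,e^{ipr}S(p,T)
=\pi\,e^{imr}\,\Theta(T-|r|)\,I_0\big(m\sqrt{T^2-r^2}\big).
\label{KG}
\end{equation}
Consequently, with $r=|\mathbf x|$,
\begin{equation}
G=\frac1{4\pi^2\sigma r}\int_{-\infty}^\infty dp\,\sin(pr)\,S(p,T)
=\frac{\Theta(T-r)}{8\pi}\,\frac{\sin mr}{mr}\,I_0\big(m\sqrt{T^2-r^2}\big).
\end{equation}
By Lorentz covariance, this proves Eq.~(\ref{GREEN}) for all timelike $\zeta$.

The coefficient of the step function in Eq.~(\ref{GREEN}) is entire in $x$ and
$\zeta$, because $\sin Y/Y$ and $I_0$ are even functions. After pairing with a
compactly supported test function, the left side of Eq.~(\ref{GEQ}) is therefore
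entire in $\zeta$. The equation holds on the open set of real timelike vectors, so it
holds for all $\zeta$. Finally, any other solution $G'$ supported in the future cone
satisfies $G'=G'*(DG)=(DG')*G=G$, where $D$ stands for the operator in
Eq.~(\ref{GEQ}).

\section{Calculation of the spectral energy distribution}
\label{APPELL}

\subsection{Reduction to elliptic integrals}

On a cone $|\partial D/\partial k_y|=2|k_y|R$, and each value of $k_x$ corresponds to
two values of $k_y$. Equation (\ref{PARAM}) gives $|d\ell/d\xi|=R/(2|\xi|)$. The measure
in Eq.~(\ref{CONE}) is thus $|dk_x|/(|k_y|R)=2\,d\xi/\sqrt P$, and
\begin{equation}
\cE_{\rm cone}=\eta\,\frac{2q^2\omega}{\pi w^2}\,|J|,\qquad
J=\int_{\xi_1}^{\xi_2}\frac{N(\xi)\,d\xi}{\sqrt{P(\xi)}} .
\label{J}
\end{equation}
We have used the fact that $N$ has the constant sign $-\nu$ on the cone. The leading
coefficient of $P$ is $-1$. The substitution $\xi=(\xi_1+\xi_2u)/(1+u)$, with
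$0<u<\infty$, therefore yields
\begin{align}
\frac{d\xi}{\sqrt P}&=\frac{du}{\sqrt Q\,\sqrt{u(u+u_3)(u+u_4)}},\\
N(\xi)&=N(\xi_2)+\frac{U^2(\xi_2-\xi_1)}{4}
\left[\frac1{u+1}-\frac{\zeta^4}{\xi_2^2}\,\frac1{u+\xi_1/\xi_2}\right].
\end{align}
Here $\xi_1/\xi_2>0$, and $u_3,u_4$ are either positive or complex conjugates.
Equation (\ref{MAIN}) now follows from the definitions \cite{Carlson}
\begin{align}
R_F(0,u_3,u_4)&=\frac12\int_0^\infty\frac{du}{\sqrt{u(u+u_3)(u+u_4)}},\\
R_J(0,u_3,u_4,u_0)&=\frac32\int_0^\infty\frac{du}{(u+u_0)\sqrt{u(u+u_3)(u+u_4)}} .
\end{align}

\subsection{Proof of the sum rules}

When there are two cones, $P$ has four real roots. Let $J_L$ and $J_R$ be the
integrals (\ref{J}) over the left and right intervals. Consider
$y(\xi)=\sqrt{-P(\xi)}$, cut along the two intervals, with $y\sim\xi^2$ at infinity.
Just above the right cut $y=i\sqrt P$, and just above the left cut $y=-i\sqrt P$. The
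counterclockwise integrals of $N\,d\xi/y$ around the two cuts thus add up to
$2i(J_R-J_L)$.

The only other singularities are at infinity and at the origin. For large $\xi$ we
have $N/y\sim-U^2/(4\xi)$, and the residue at $\xi=0$ is $-U^2\zeta^4/[4y(0)]$.
Cauchy's theorem gives
\begin{equation}
J_R-J_L=-\frac{\pi U^2}{4}\left[1-\frac{\zeta^4}{y(0)}\right].
\end{equation}
We know that $|y(0)|=\zeta^4$. On the real axis, $y$ is negative between the cuts and
positive outside them.

For nested cones the origin lies between the cuts, so $y(0)=-\zeta^4$. In this case
$J_L\le0\le J_R$ and both cones have $\eta=+1$. Hence $|J_R|+|J_L|=\pi(w^2-1)/2$, and
Eq.~(\ref{J}) gives $\cE=\cE_{\rm FT}$.

For cones side by side both cuts lie in $\xi>0$, so $y(0)=+\zeta^4$ and $J_R=J_L$. The
two cones have opposite $\eta$, and $\cE=0$.

\section{The force on a charge set in motion}
\label{APPF}

\subsection{The exact expression}

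We model the charge as a smooth, rigid, spherical distribution of radius $a$, and
take $a\to0$ at fixed $T>0$. Let $f(p)$ be its squared form factor and
$\chi(r)=\int dp\,f(p)e^{ipr}/2\pi$. The function $\chi$ is smooth and even, has unit
integral, and vanishes for $|r|>2a$.

We work in the Coulomb gauge. For $\mathbf b=0$ the scalar potential is the
instantaneous Coulomb potential, which exerts no self-force. The magnetic force has
no $z$ component. The two helicity amplitudes of $\mathbf A$ obey
\begin{equation}
(\partial_T^2+p^2\mp\sigma p)A_\pm=4\pi J_\pm
\end{equation}
with zero initial data, so their retarded kernels are $S(\pm p,T)$. Each helicity
projector has $zz$ component $(1-u^2)/2$, where $u=p_z/p$. Averaging
$-\bar q\,\partial_TA_z$ over the charge, and combining the two helicities into one
integral over all real $p$, we obtain
\begin{equation}
F=-\frac{\bar q^2w}{2\pi}\int_{-1}^1du\,(1-u^2)\int_0^Td\tau
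\int_{-\infty}^\infty dp\,p^2f(p)\cos(pwu\tau)\,\partial_\tau S(p,\tau).
\end{equation}
This includes the unstable modes $0<p<\sigma$. The real part of Eq.~(\ref{KG}) turns
it into
\begin{equation}
F=\frac{\bar q^2w}{2}\int_{-1}^1du\,(1-u^2)\int_0^Td\tau\,(\chi*H)\big|_{r=wu\tau},
\qquad H=\partial_r^2\partial_\tau\big[\Theta(\tau-|r|)\,g\big],
\label{FH}
\end{equation}
where the convolution is in $r$.

The regular part of $H$ is $\Theta(\tau-|r|)\,g_{\tau rr}$. Since $|wu|<1$, bounded
convergence shows that it gives the integral in Eq.~(\ref{FORCE}) as $a\to0$.

On the light cone $g=\cos m\tau$, $g_\tau=\tfrac12m^2\tau\cos m\tau$ and
$g_{\tau r}=O(\tau^2)$. The singular part of $H$ is therefore
\begin{equation}
\cos m\tau\,\big[\delta''(r-\tau)-\tfrac12m^2\tau\,\delta'(r-\tau)\big]
+O(\tau^2)\,\delta(r-\tau),
\end{equation}
plus its mirror image under $r\to-r$, which contributes equally to Eq.~(\ref{FH}).
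With $\mu=1-wu$, the convolution of the displayed terms is
\begin{equation}
\cos m\tau\,\big[\chi''(\mu\tau)+\tfrac12m^2\tau\,\chi'(\mu\tau)\big]
+O(\tau^2)\,\chi(\mu\tau).
\end{equation}
It is supported at $\tau=O(a)$, so we may expand the cosine. Using
\begin{equation}
\int_0^\infty\chi''dr=0,\qquad \int_0^\infty r^2\chi''dr=1,\qquad
\int_0^\infty r\chi'dr=-\frac12,
\end{equation}
its integral over $\tau$ is $-\tfrac12m^2(\mu^{-3}+\tfrac12\mu^{-2})+O(a^2)$. The limit
does not depend on the charge profile.

For the angular integral, note that
$\mu^{-3}+\tfrac12\mu^{-2}=\tfrac12\sum_{j\ge0}(j+1)(j+3)(wu)^j$. The moment
$\int_{-1}^1(1-u^2)u^jdu$ vanishes for odd $j$ and equals $4/[(j+1)(j+3)]$ for even
$j$. Hence
\begin{equation}
\int_{-1}^1du\,(1-u^2)\left(\frac1{\mu^3}+\frac1{2\mu^2}\right)=\frac2{1-w^2}.
\end{equation}
The singular part contributes $-\bar q^2m^2w/(1-w^2)$ to the force, which completes
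the derivation of Eq.~(\ref{FORCE}).

\subsection{The late-time behavior}

We differentiate Eq.~(\ref{FORCE}) and integrate twice by parts in $u$. This gives
\begin{equation}
\frac{dF}{dT}=\frac{2\bar q^2}{wT^2}
\left[g_\tau(T,wT)-\frac1{wT}\int_0^{wT}g_\tau(T,r)\,dr\right].
\label{DF}
\end{equation}
With $w=\sin\alpha$, the first term in the bracket is
$m\cos(mT\sin\alpha)\,I_1(mT\cos\alpha)/\cos\alpha$.

To bound the second term, invert Eq.~(\ref{KG}) at $p=0$, where $S=T$. This gives
$\int_0^Tg\,dr=T$, and hence $\int_0^Tg_\tau\,dr=1-\cos mT$. With $z=\sqrt{T^2-r^2}$ we
have $|g_\tau|\le mT\,I_1(mz)/z$, and $|dr|\le z\,|dz|/(wT)$ for $r\ge wT$. Therefore
\begin{equation}
\left|\int_0^{wT}g_\tau\,dr\right|\le2+\int_{wT}^T|g_\tau|\,dr
\le2+\frac{I_0(mT\cos\alpha)}{w}.
\end{equation}
The second term in Eq.~(\ref{DF}) is thus smaller than the envelope of the first by
a factor of order $1/T$. Using $I_{0,1}(x)=e^x[1+O(1/x)]/\sqrt{2\pi x}$, we find
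\begin{equation}
\frac{dF}{dT}=\sqrt{\frac2\pi}\,\frac{\bar q^2m^3}{\sin\alpha\,\cos^{3/2}\!\alpha}\;
\frac{\operatorname{Re}\exp(mTe^{i\alpha})+O\big(e^{mT\cos\alpha}/T\big)}{(mT)^{5/2}} .
\end{equation}
One integration by parts in $T$ yields Eq.~(\ref{LATE}).

\begin{thebibliography}{99}

\bibitem{Cherenkov} P.~A. Cherenkov, Dokl. Akad. Nauk SSSR \textbf{2}, 451 (1934).

\bibitem{FrankTamm} I.~M. Frank and I.~E. Tamm, Dokl. Akad. Nauk SSSR \textbf{14},
109 (1937).

\bibitem{Liu} F. Liu \emph{et al.}, Nat. Photonics \textbf{11}, 289 (2017).

\bibitem{CFJ} S.~M. Carroll, G.~B. Field and R. Jackiw, Phys. Rev. D \textbf{41},
1231 (1990).

\bibitem{Zyuzin} A.~A. Zyuzin and A.~A. Burkov, Phys. Rev. B \textbf{86}, 115133
(2012).

\bibitem{Iso} R. Mart\'inez von Dossow, E. Barredo-Alamilla, M.~A. Gorlach and
L.~F. Urrutia, \emph{Cherenkov radiation in isotropic chiral matter: unlocking
threshold-free emission}, Phys. Rev. D \textbf{113}, 016010 (2026),
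arXiv:2512.14676; see also Phys. Lett. A \textbf{556}, 130810 (2025).

\bibitem{Aniso} R. Mart\'inez von Dossow and L.~F. Urrutia, \emph{Revisiting
Cherenkov radiation in anisotropic chiral matter: exact calculation reveals
threshold-free emission}, arXiv:2606.10985.

\bibitem{BUF} E. Barredo-Alamilla, L.~F. Urrutia and M.~M. Ferreira Jr.,
\emph{Electromagnetic radiation in chiral matter: the Cherenkov case},
arXiv:2305.07963.

\bibitem{LP} R. Lehnert and R. Potting, Phys. Rev. D \textbf{70}, 125010 (2004),
arXiv:hep-ph/0408285; see also Phys. Rev. Lett. \textbf{93}, 110402 (2004).

\bibitem{KK} C. Kaufhold and F.~R. Klinkhamer, Phys. Rev. D \textbf{76}, 025024
(2007), arXiv:0704.3255.

\bibitem{TuchinAniso} K. Tuchin, Phys. Rev. D \textbf{98}, 114026 (2018);
J. Hansen \emph{et al.}, \emph{Magnetic Weyl semimetals as a source of circularly
polarized THz radiation}, arXiv:2405.11076.

\bibitem{Kolomenskii} A.~A. Kolomenskii, Zh. Eksp. Teor. Fiz. \textbf{24}, 167
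(1953).

\bibitem{Altschul} B. Altschul, arXiv:1405.6189; K. Schober and B. Altschul, Phys.
Rev. D \textbf{92}, 125016 (2015), arXiv:1510.05571; R. DeCosta and B. Altschul,
arXiv:1802.05838.

\bibitem{Tuchin} K. Tuchin, \emph{Radiative instability of quantum electrodynamics
in chiral matter}, arXiv:1806.07340; J. Hansen and K. Tuchin, \emph{Collisional
energy loss and the chiral magnetic effect}, arXiv:2012.06089.

\bibitem{AK} C. Adam and F.~R. Klinkhamer, Nucl. Phys. B \textbf{607}, 247 (2001).

\bibitem{Carlson} B.~C. Carlson, in \emph{NIST Handbook of Mathematical Functions}
(Cambridge University Press, 2010), Sec.~19.16.

\bibitem{LL} L.~D. Landau, E.~M. Lifshitz and L.~P. Pitaevskii,
\emph{Electrodynamics of Continuous Media}, 2nd ed. (Pergamon, 1984), Chap.~XIV.

\end{thebibliography}

\end{document}
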